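# Manin's functional equation counts 𝔸^m[n] twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin computed the generating functions for the Poincaré polynomials of the moduli spaces $\overline M_{0,n}$ and of the Fulton–MacPherson spaces $X[n]$. We show that the two sides of his functional equation are two counts of the Fulton–MacPherson space of affine space. This gives a short proof directly from the definition of $X[n]$, with no sum over trees and no description of the boundary.

## 1. The theorem

Varieties are complex. We write $P(Y)\in\mathbb Z[q]$ for the virtual Poincaré polynomial. It is additive over finite decompositions into locally closed pieces, and multiplicative in Zariski locally trivial fibrations. It is the usual Poincaré polynomial when $Y$ is smooth and compact, and its value at $q=-1$ is $\chi(Y)$.

Let $X$ be smooth of pure dimension $m\ge1$, and let $N$ be a set with $n$ elements. The letter $S$ always denotes a subset of $N$ with $|S|\ge2$. Let $F(X,N)\subset X^N$ be the set of tuples of distinct points. Let $\Delta_S\subset X^N$ be the locus where all $x_i$ with $i\in S$ coincide.

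**Definition** ([FM]; [M, §2.1]). The space $X[N]=X[n]$ is the closure of $F(X,N)$ in the fibre product over $X^N$ of the blow-ups $\mathrm{Bl}_{\Delta_S}X^N$.

This fibre product is closed in $X^N\times\prod_S\mathrm{Bl}_\Delta X^S$, so the closure is the same as in those references. In particular $X[0]$ is a point and $X[1]=X$. Put
$$L=q^2,\qquad Q=L^m,\qquad \kappa=1+L+\dots+L^{m-1}.$$
A prime denotes $d/dt$, and $(1+y)^p$ means $\sum_k\binom pk y^k$.

**Theorem (Manin).**

**(a)** *Each of the equations*
$$(1+y)^{Q}=1+Qt+LQ\,(y-t),\tag{1}$$
$$(1+Qt-L\kappa\,y)\,y'=1+y\tag{2}$$
*has exactly one solution in $t+t^2\mathbb Q[q][[t]]$. The two solutions are the same series $y$, and its coefficients lie in $\mathbb Q[L]$.*

**(b)** *For every smooth variety $X$ of pure dimension $m$,*
$$\sum_{n\ge0}P(X[n])\frac{t^n}{n!}=(1+y)^{P(X)}.\tag{3}$$

**(c)** *For $m=1$,*
$$y=t+\sum_{n\ge2}P(\overline M_{0,n+1})\frac{t^n}{n!}.$$

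**(d)** *The series $\eta=y|_{q=-1}$ is the unique solution in $t+t^2\mathbb Q[[t]]$ of each of*
$$m(1+\eta)\log(1+\eta)=(m+1)\eta-t,\qquad (1+t-m\eta)\,\eta'=1+\eta.\tag{4}$$
*Statements (b) and (c) hold with $\chi,\eta$ in place of $P,y$.*

This comprises Theorems 0.3.1, 0.4.1 and 0.4.2 of [M]. Since $L\kappa=Q+\kappa-1$, Manin's (0.15) is $\kappa$ times (1), and his (0.16) is (2). His (0.7)–(0.10) are the case $m=1$. He assumes that $X$ is compact, which we do not need. His paper also contains an independent computation of multiple-cover contributions, which is not treated here.

### Earlier proofs

*By trees.* Manin [M] sums over the boundary strata, which are indexed by trees, and evaluates the sum as a critical value. Getzler [G1, G2] treats the sum by inversion of power series; see also McMullen [Mc]. The shortest form of this argument removes the root of each tree to obtain a recursion. It needs the classification of the strata, their product structure, and the polynomials of the open strata.

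*By adding one point at a time.* Keel [Ke] and Chen–Gibney–Krashen [CGK] obtain recursions from inductive blow-up constructions. Amburg–Kreines–Shabat [AKS] obtain Keel's recursion by counting points in the fibres of the universal curve. In 2026, Bérczi–Kiem [BK] reproved (1) and (3) by studying $X[n+1]\to X[n]$ on each stratum and solving the resulting partial differential equation.

*Other methods for $\overline M_{0,n}$.* Eur, Ferroni, Matherne, Pagaria and Vecchi [EFMPV] use a monomial basis of the Chow ring. Ellis-Bloor [E] uses twisted $\chi_y$-genera.

The root recursion and the universal-curve count are the simplest proofs I know. They are short once the structure of the boundary, or of the universal family, is granted. For $X[n]$ that structure is a main result of [FM], proved there through an inductive sequence of blow-ups.

### What is new

The theorem is Manin's. The contribution here is the following proof, which I have not found in the literature. Take $V=\mathbb A^m$.

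- Projecting $V[n]$ to $V^n$ gives the left side of (1).
- Projecting $V[n]$ to its fibre over the origin gives the right side of (1).

Thus the functional equation (1) is the case $X=\mathbb A^m$ of the power formula (3), and it needs no separate enumeration. The proof uses no nested sets, boundary divisors, universal family or iterated blow-ups. It does not even use the smoothness of $X[n]$.

Both ingredients have precedents. Lemma 1 is an instance of De Concini and Procesi's observation that an affine wonderful model is a line bundle over the projective one [DP, §4]. Lemma 2 is the familiar locality of $X[n]$. We use it as one uses punctual Hilbert schemes in [GLM]; compare also [G2, §6]. The varieties $T_n$ below are the $T_{m,n}$ of [CGK], where $y$ was identified with their generating series. Both lemmas are proved here from the definition.

## 2. The double count

Let $V=\mathbb C^m$, and let $W_S=V^S/V$ be the quotient by simultaneous translations. For $x\in V^N$, let $\bar x_S\in W_S$ be the class of $(x_i)_{i\in S}$. Then $\Delta_S$ is the linear subspace $\bar x_S=0$, and its blow-up is
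$$\{(x,\ell)\in V^N\times\mathbb P(W_S):\ \bar x_S\in\ell\}.$$
So $V[N]$ is the closure in $V^N\times\prod_S\mathbb P(W_S)$ of the graph of
$$g:F(V,N)\longrightarrow\prod_S\mathbb P(W_S),\qquad g(x)=(\mathbb C\,\bar x_S)_S .$$
Let $T_N=T_n$ be the closure of the image of $g$. In particular $T_1$ is a point. **Define**
$$y=\sum_{n\ge1}P(T_n)\frac{t^n}{n!}.$$

**Lemma 1.** *For $n\ge2$,*
$$V[N]=\{(x,\ell)\in V^N\times T_N:\ \bar x_N\in\ell_N\}.$$
*Hence $V[N]$ is a vector bundle of rank $m+1$ over $T_N$, and its part over the small diagonal $\Delta_N$ is $\Delta_N\times T_N$.*

*Proof.* Call the right side $E$. It is a vector bundle of rank $m+1$ over $T_N$, being the preimage of the tautological line $\ell_N$ under $V^N\to W_N$. It is closed and contains the graph of $g$, so it contains $V[N]$.

The fibre of $E$ over $g(x)$ consists of the tuples $cx+v$ with $c\in\mathbb C$ and $v\in V$. Those with $c\ne0$ lie on the graph, because $g(cx+v)=g(x)$. So $V[N]$ contains the whole fibre. The points $g(x)$ are dense in $T_N$, so these fibres are dense in $E$. Hence $V[N]=E$.

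Over $\Delta_N$ we have $\bar x_N=0$, and the condition $\bar x_N\in\ell_N$ is automatic. ∎

For a partition $\pi$ of $N$, let $X_\pi\subset X^N$ be the set of tuples such that $x_i=x_j$ exactly when $i$ and $j$ lie in the same block.

**Lemma 2.** *Over $X_\pi$, the map $X[N]\to X^N$ is Zariski locally trivial with fibre $\prod_{B\in\pi}T_B$.*

*Proof.* Fix $a\in X_\pi$. For each block $B$, choose local coordinates $u_B$ at the common point $a_i$, $i\in B$. That is, $u_B$ is an étale map to $V$ from a Zariski neighbourhood of this point. Setting $f(x)_i=u_B(x_i)$ for $i\in B$ defines an étale map $f:U\to V^N$ on a neighbourhood $U$ of $a$. (For $X=V$, take $f$ to be the identity.)

The diagonal of an étale map is open. We may therefore shrink $U$ so that on it
$$x_i=x_j\iff i,j\text{ lie in the same block and }f(x)_i=f(x)_j .$$
Then $\Delta_S\cap U$ is empty if $S$ meets two blocks, and equals $f^{-1}(\Delta_S)$ if $S$ lies in one block.

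Blowing up the empty set changes nothing, and blow-ups and closures commute with étale pull-back. So $X[N]|_U$ is the pull-back under $f$ of
$$\prod_{B\in\pi}V[B]\longrightarrow\prod_{B\in\pi}V^B=V^N.$$
By Lemma 1, this map is a trivial fibration with fibre $\prod_BT_B$ over the product of the small diagonals. (For one-element blocks this is obvious.) That product contains $f(U\cap X_\pi)$. ∎

**Proof of (3).** Put $p=P(X)$. The variety $F(X,k)\times X$ is the disjoint union of $F(X,k+1)$ and $k$ copies of $F(X,k)$. Hence $P(F(X,k))=k!\binom pk$. If $\pi$ has $k$ blocks, then $X_\pi\cong F(X,k)$. So Lemma 2 gives
$$P(X[n])=\sum_k\binom pk\;k!\sum_{|\pi|=k}\ \prod_{B\in\pi}P(T_B).$$
The factor multiplying $\binom pk$ is the coefficient of $t^n/n!$ in $y^k$. This proves (3).

**Proof of (1).** Take $X=V$ in (3), and then apply Lemma 1:
$$(1+y)^{Q}\;=\;\sum_{n\ge0}P(V[n])\frac{t^n}{n!}\;=\;1+Qt+L^{m+1}(y-t).\qquad ∎$$

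For example, when $m=1$ the coefficient of $t^3/3!$ reads
$$L\,P(T_3)+3L(L-1)+L(L-1)(L-2)=L^2P(T_3),$$
so $P(T_3)=L+1$.

## 3. The other forms of the equation

**Equation (2).** Differentiate (1) in $t$, multiply by $(1+y)/Q$, and substitute (1) on the left:
$$\bigl(1+Q(1-L)t+LQy\bigr)y'=(1+y)(1-L+Ly').$$
Move $L(1+y)y'$ to the left and divide by $1-L$. Since $Q-1=(L-1)\kappa$, the result is (2).

**Uniqueness.** Substitute $t+\sum_{n\ge2}c_nt^n$ into any of the four equations in (1), (2) and (4). Compare coefficients of $t^n$ in the functional equations, and of $t^{n-1}$ in the differential equations. In each case this expresses a nonzero multiple of $c_n$ through earlier coefficients. The multiplier is $Q(L-1)$ in (1), is $1$ in the logarithmic equation, and is $n$ in both differential equations.

So each equation has at most one solution. The recursion from (2) also shows that the coefficients of $y$ lie in $\mathbb Q[L]$. This completes (a) and (b).

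**Euler characteristics.** Setting $q=-1$ means setting $L=1$. This turns (2) into the second equation of (4), and turns $P$ into $\chi$ in (b) and (c).

For the first equation of (4), differentiate (1) with respect to $L$ at $L=1$. With $\dot y=\partial y/\partial L|_{L=1}$, we get
$$m(1+\eta)\log(1+\eta)+\dot y=mt+(m+1)(\eta-t)+\dot y .$$
Cancelling $\dot y$ proves (d).

## 4. Stable curves

Let $m=1$ and $n\ge2$. Then $T_n$ is a standard model of $\overline M_{0,n+1}$ (see [CGK, §3]), which gives (c). For completeness, we prove the equality $P(T_n)=P(\overline M_{0,n+1})$ directly.

Label the marked points by $N\cup\{\infty\}$. We use two foundational facts [Kn].

- $\overline M_{0,n+1}$ is projective, and $M_{0,n+1}=F(\mathbb C,N)/(x\sim cx+v)$ is dense in it.
- Each cross-ratio $(x_i-x_k)/(x_j-x_k)$ extends to the forgetful morphism to $\overline M_{0,4}=\mathbb P^1$. Its value can be read on any component onto which at least three of $x_i,x_j,x_k,x_\infty$ project to distinct points.

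Given a stable curve $C$ and a subset $S$, follow the paths from $x_\infty$ to the points $x_i$, $i\in S$, up to the component where they first part. Contract $C$ onto that component, and choose a coordinate there that sends the image of $x_\infty$ to $\infty$. The images $z_i$ of the $x_i$ form a nonconstant vector in $\mathbb C^S$. It spans a line $\ell_S(C)\subset W_S$, independent of the coordinate. The map $C\mapsto(\ell_S(C))_S$ extends $g$.

*It is a morphism.* Fix distinct $j,k\in S$. For $i\in S$, let $r_i$ be the cross-ratio above, with $r_j=1$ and $r_k=0$. The curves with $z_j\ne z_k$ form the open set where all $r_i$ are finite. On this set $\ell_S$ is spanned by $(r_i)_{i\in S}$. As $j,k$ vary, these open sets cover $\overline M_{0,n+1}$.

*Its image is $T_N$.* The image is closed and contains the image of $g$ as a dense subset.

*It is injective.* The line $\ell_N(C)$ determines the component through $x_\infty$, its special points, and the set $B$ of labels lying over each of them. If $|B|\ge2$, the branch attached there is a stable curve whose point $\infty$ is the node. By induction on $n$, it is determined by the lines $\ell_S(C)$ with $S\subset B$.

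A bijective morphism of complex varieties is an isomorphism over a dense open set. By Noetherian induction it preserves $P$. This proves (c) and completes the proof of the theorem. ∎
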